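\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of Discrete and Smooth Closed Conjugate Nets}
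\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many flexible quad-surfaces are known, T-hedra among them.
Some close up to tori, but only with self-intersections.
We prove that this is unavoidable: an embedded closed quad-surface with planar faces is rigid, provided that no two edges at a vertex are collinear.
Neither convexity nor any further genericity is assumed.
The theorem covers a larger class of polyhedra, which includes the suspensions and all spheres divided by meridians and parallels.
Under the same proviso, a quad-surface with boundary is rigid once it is pinned at four non-coplanar points, and so is a quad roof whose boundary has to stay on the ground.
We also prove the smooth analog.
An immersed torus whose curvature is non-zero on a dense set admits no non-trivial isometric deformation preserving a doubly periodic conjugate net.
\end{abstract}

\maketitle

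\section{Introduction}
By a \emph{quad-surface} we mean a surface made of planar quadrilaterals which are joined like the cells of a square grid.
It is called flexible if it can change its shape while the faces move as rigid plates hinged along the edges.
Flexible quad-surfaces are used as deployable roofs, folding tubes and metamaterials.
In such uses the surface has to be closed up or fastened to something, and one would like to know how far this is compatible with flexibility.

There is a large supply of flexible quad-surfaces with a free boundary.
Sauer and Graf \cite{SG} found the discrete Voss surfaces and the T-hedra.
Izmestiev \cite{Izm} classified the flexible $3\times3$ surfaces.
Izmestiev, Rasoulzadeh and Tervooren \cite{IRT} parametrized the deformations of T-hedra and of their smooth analogs.
Further families of arbitrary size appear in \cite{NawP,HHO,NawT,NRKM}, and the passage from $3\times3$ blocks to whole surfaces is studied in \cite{INSS}.
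Some of these surfaces close up in one direction and form flexible tubes \cite{SMN}.
Flexible tori made of quadrilaterals were constructed by Nelson \cite{Nel}, whose examples intersect themselves, and are the subject of the recent article \cite{MSN}.

Whether such a torus can be embedded is the quad-surface case of Euler's rigidity conjecture for closed surfaces.
The conjecture holds for convex polyhedra by Cauchy's theorem and for generic polyhedral spheres \cite{Glu}, but it fails in general by Connelly's example \cite{Con77}.
The classical positive results which need neither convexity nor genericity concern special combinatorial types: flexible octahedra intersect themselves \cite{Bri}, and flexible suspensions enclose zero volume \cite{Con78}.
A necessary condition on the edge lengths of an arbitrary flexible polyhedron is given in \cite{GGLS1}.

The present article proves Euler's conjecture for quad-surfaces which are \emph{non-degenerate}, that is, have no two collinear edges at a vertex.
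We show that a flexible non-degenerate closed quad-surface encloses zero volume and therefore cannot be embedded (Theorem \ref{thm:Closed}).
The result holds for a wider class of polyhedra, which we call nets.
Besides the quad tori it contains the spheres divided by any number of meridians and parallels.
Connelly's suspensions are the case of one parallel.
For non-degenerate quad-surfaces with boundary we show that no four non-coplanar points can keep their mutual distances during a deformation, and that a roof cannot deform while its boundary stays on the ground, even if the boundary is allowed to slide (Theorem \ref{thm:Boundary}).

All this follows from one fact: every deformation of a non-degenerate quad-surface is Galois conjugate to its own mirror image (Theorem \ref{thm:Mirror}).
For T-hedra this is visible in the formulas of \cite{IRT}, where the heights of the vertices are sums of square roots, and a change of sign of these roots reflects the surface.
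We prove it without formulas and without any classification.
Consequently a polynomial quantity which changes sign under reflections can stay constant only if it vanishes.
By Sabitov's theorem \cite{Sab} the volume of a closed polyhedron does stay constant.
The idea of annihilating the volume by changing the signs of square roots is due to Connelly \cite{Con78}.
The new point is to control these signs on a grid with many lines in both directions.

The smooth counterpart of a flexible quad-surface is an isometric deformation which preserves a conjugate net, a subject going back to Peterson and Bianchi, see \cite{Bia,SBH}.
It was observed in \cite{IRT} that a T-surface acquires creases when the height of its profile curve has a local extremum, as it must on a closed surface.
We show that no other kind of conjugate net does better: an immersed torus whose curvature is non-zero on a dense set cannot be deformed so that a doubly periodic conjugate net is preserved (Corollary \ref{cor:Torus}).
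Pinning four non-coplanar points, or fixing the boundary, also prevents a deformation.
Here the proof continues the deformation analytically until the surface becomes a spacelike surface in Minkowski space.
For recent work on the rigidity of general smooth closed surfaces see \cite{GQRZ}.

One case is left open.
If collinear edges are allowed, then some dihedral angles can stay constant while others vary.
The statement about four points is then false, and we do not know whether an embedded quad torus can deform in this way.

\section{Polyhedral nets}
\subsection{Definition and examples}
A \emph{polyhedral surface} is a compact connected oriented surface, possibly with boundary, divided into finitely many polygons, together with a continuous map $\sigma$ to $\R^3$.
The map takes each polygon homeomorphically onto a planar polygon, not necessarily convex, and takes edges to sides.
The surface is \emph{embedded} if $\sigma$ is injective.

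An interior vertex of degree four will be called \emph{regular}.
Being opposite at a regular vertex generates an equivalence relation on the interior edges.
Its classes are the \emph{lines} of the surface.
Two lines \emph{cross} if at some regular vertex one pair of opposite edges belongs to the first line and the other pair to the second.

\begin{definition}
A polyhedral surface is a \emph{net} if its lines can be divided into two non-empty families, the \emph{rows} and the \emph{columns}, so that every row crosses every column.
A net is \emph{non-degenerate} if no two edges at a regular vertex are collinear.
\end{definition}

Lines of the same family may cross too, and there is no restriction on the other vertices.

\begin{example}
The following surfaces are nets.
\begin{enumerate}
\item
A quad-surface with $m\times n$ faces, $m,n\ge2$, and a tube obtained from it by gluing two opposite sides.
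\item
A \emph{closed quad-surface}, that is a torus obtained as the quotient of the square grid by a finite index subgroup of $\ZZ^2$.
\item
A \emph{globe}, that is a sphere divided by at least three meridians and at least one parallel.
It has triangles at the two poles and quadrilaterals elsewhere.
A globe with one parallel is a suspension.
\end{enumerate}
\end{example}

An \emph{isometric deformation} of $\sigma$ is a continuous family $\sigma(t)$, $t\in[0,1]$, with $\sigma(0)=\sigma$, in which every face moves as a rigid body.
It is \emph{trivial} if the whole surface moves as a rigid body.
The surface is \emph{flexible} if it has a non-trivial isometric deformation, and \emph{rigid} otherwise.

The orientation provides each face $F$ with a unit normal $\nu_F$.
Let $e$ be a common edge of $F$ and $F'$, directed as in the boundary of $F$.
The \emph{dihedral angle} $\alpha_e\in\R/2\pi\ZZ$ is the angle of the rotation about $e$ which takes $\nu_F$ to $\nu_{F'}$.
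It does not depend on the order of the two faces.
A deformation is trivial if and only if all dihedral angles are constant.

\subsection{Dihedral angles at a vertex}
\label{sec:Vertex}
From here to the end of Section \ref{sec:Mirror} we consider a non-trivial isometric deformation of a net which is real-analytic in $t$ and non-degenerate for all $t$.
The complex-valued analytic functions of $t$ form an integral domain.
All fields below are subfields of its field of fractions which contain $\CC$.
The compositum of $\cA$ and $\cB$ is denoted by $\cA\cB$.
A non-constant function $z$ is transcendental over $\CC$, so that $\CC(z)$ is a rational function field.

The next lemma is a form of Bricard's relations \cite{Bri}.

\begin{lemma}
\label{lem:Vertex}
Let $\alpha_1,\dots,\alpha_4$ be the dihedral angles at a regular vertex, in cyclic order.
\begin{enumerate}
\item
One has $\cos\alpha_3=a\cos\alpha_1+b$ with real constants $a\ne0$ and $b$, and similarly for $\alpha_4$ and $\alpha_2$.
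\item
If one of the four angles is constant, then all are.
\item
If the angles are not constant, then the fields $\cA=\CC(\cos\alpha_1)$ and $\cB=\CC(\cos\alpha_2)$ satisfy
\[
\cA\cB=\cA(\sin\alpha_1\sin\alpha_3)=\cB(\sin\alpha_2\sin\alpha_4),
\]
and $\cA\cB$ contains all products $\sin\alpha_k\sin\alpha_l$.
In particular, $\cA\cB$ has degree at most two over $\cA$ and over $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_4$ be the unit vectors along the edges, with indices modulo $4$.
The numbers $c_k=\langle u_k,u_{k+1}\rangle$ are constant and lie in $(-1,1)$.
Put
\[
x=\langle u_2,u_4\rangle,\quad y=\langle u_1,u_3\rangle,\quad D_k=\det(u_{k-1},u_k,u_{k+1}).
\]
The normals to the faces are constant multiples of the vectors $u_k\times u_{k+1}$.
One has
\[
\langle u_4\times u_1,u_1\times u_2\rangle=c_4c_1-x,\quad (u_4\times u_1)\times(u_1\times u_2)=D_1u_1,
\]
and the same with shifted indices.
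Hence $\cos\alpha_1$ and $\cos\alpha_3$ are real affine functions of $x$ with non-zero slopes, $\cos\alpha_2$ and $\cos\alpha_4$ are such functions of $y$, and $\sin\alpha_k$ is a non-zero constant multiple of $D_k$.
This proves the first statement.

Each product $D_kD_l$ is a determinant of scalar products and thus a polynomial in $x$ and $y$.
In particular,
\begin{equation}
\label{eqn:D1D3}
D_1D_3=\det\begin{pmatrix} x&c_3&1\\ c_1&y&c_4\\ 1&c_2&x\end{pmatrix}=(x^2-1)y+(\text{a polynomial in }x).
\end{equation}
Non-degeneracy gives $x^2\ne1$.
If $\alpha_1$ is constant, then so are $x$ and $\alpha_3$, and by \eqref{eqn:D1D3} so is $y$.
This and the symmetric arguments prove the second statement.
Finally, \eqref{eqn:D1D3} shows that $\CC(x,y)=\CC(x,D_1D_3)$, and in the same way $\CC(x,y)=\CC(y,D_2D_4)$.
Since $\sin^2=1-\cos^2$, the third statement follows.
\end{proof}

\subsection{Dihedral angles along a line}
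Every row crosses every column, so by Lemma \ref{lem:Vertex} no dihedral angle of our net is constant.
By the same lemma the field $\CC(\cos\alpha_e)$ is the same for all edges $e$ of a line.
We call it the \emph{field of the line}.

\begin{lemma}
\label{lem:Line}
Let $e$ be an edge of a line $\ell$.
Then $\sin\alpha_e$ does not belong to the compositum of the fields of $\ell$ and of all lines crossing $\ell$.
\end{lemma}
\begin{proof}
Put $z=\cos\alpha_e$, and let $z_0$ be an interior point of the interval of values of $z$.
For every edge $f$ of $\ell$ the function $\cos\alpha_f$ is a real affine function of $z$.
Therefore $\sin^2\alpha_f$ is a positive multiple of
\[
d_f=(z-p_f)(q_f-z)
\]
with real constants $p_f<q_f$.
As $d_f\ge0$ during the deformation, one has $p_f<z_0<q_f$.

By Lemma \ref{lem:Vertex} the compositum is contained in the extension of $\CC(z)$ by the square roots of all products $d_ed_f$.
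If this extension contained $\sqrt{d_e}$, then by Kummer theory a product of an odd number of the polynomials $d_f$, possibly with repetitions, would be a square in $\CC(z)$.
But such a product has an odd number of roots to the left of $z_0$, counted with multiplicities.
\end{proof}

\section{Isometric deformations of polyhedral nets}
\subsection{The mirror theorem}
\label{sec:Mirror}
A reflection of a polyhedral surface changes the signs of all dihedral angles.
Thus the next theorem says that a deformation of a net is Galois conjugate to its mirror image.

\begin{theorem}
\label{thm:Mirror}
Consider a non-trivial analytic isometric deformation of a net which is non-degenerate for all $t$.
The field generated over $\CC$ by the cosines and the sines of all dihedral angles has an automorphism which fixes the constants and the cosines and changes the sign of every sine.
\end{theorem}

The proof will use the following lemma.

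\begin{lemma}
\label{lem:Fields}
Let $\{\cA_i\}$ and $\{\cB_j\}$ be finite non-empty families of fields such that each $\cA_i\cB_j$ has degree at most two over $\cA_i$ and over $\cB_j$.
Let $\cA$ and $\cB$ be the composita of the two families, and assume that
\begin{equation}
\label{eqn:Proper}
\cA_i\cB\ne\cA\cB\quad\text{and}\quad\cA\cB_j\ne\cA\cB\quad\text{for all }i,j.
\end{equation}
Then the fields can be numbered so that $\cA_1\not\subset\cB$ and $\cB_1\not\subset\cA$.
Besides, every $\cA_i$ and every $\cB_j$ is an extension of degree at most two of $\cT=\cA_1\cap\cB_1$.
\end{lemma}
\begin{proof}
By \eqref{eqn:Proper} neither of the fields $\cA$, $\cB$ contains the other, which gives the numbering.
The field $\cA_1\cB$ is a quadratic extension of $\cB$.
Let $\iota$ be its non-trivial automorphism over $\cB$.
Each $\cA_1\cB_j$ is obtained from $\cB_j$ by adjoining a square root which does not lie in $\cB$.
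Hence $\iota$ preserves $\cA_1\cB_j$, and its fixed field there is $\cB_j$.

The fields $\cA_1\cB_j$ are not all equal.
Otherwise $\cB\subset\cA_1\cB_1$ and $\cA\cB=\cA\cB_1$, against \eqref{eqn:Proper}.
Two different extensions of $\cA_1$ of degree at most two intersect in $\cA_1$.
Therefore $\iota$ preserves $\cA_1$.
Its fixed field $\cA_1\cap\cB$ has index two in $\cA_1$ and lies in every $\cB_j$.
In particular it equals $\cT$.
Now
\[
2\,[\cB_j:\cT]=[\cA_1\cB_j:\cT]=2\,[\cA_1\cB_j:\cA_1]\le4.
\]
The statement about the fields $\cA_i$ follows by exchanging the two families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mirror}]
Let $\cA_i$ be the fields of the rows and $\cB_j$ the fields of the columns.
Then $\cK=\cA\cB$ is the field generated by all cosines.
Any two interior edges are joined by a chain of edges in which neighbors share a regular vertex.
Since the squares of the sines are non-zero elements of $\cK$, Lemma \ref{lem:Vertex} implies that $\sin\alpha_e\sin\alpha_f\in\cK$ for all $e$ and $f$.
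Thus either all sines belong to $\cK$ or none does.
In the latter case they generate a quadratic extension of $\cK$, whose non-trivial automorphism is the one we need.
So assume that all sines belong to $\cK$, and let us derive a contradiction.

By Lemma \ref{lem:Line} the condition \eqref{eqn:Proper} holds, and Lemma \ref{lem:Fields} applies.
Thus $\cK$ is generated over $\cT$ by square roots.
By L\"uroth's theorem $\cT$ is the field of rational functions on a Riemann sphere.
Call the \emph{class} of a non-zero function $c\in\cT$ the set of points of this sphere where $c$ has odd order.
This is the branch locus of $\cT(\sqrt c)$.
Taking classes identifies the multiplicative group of $\cT$ modulo squares with the group of finite sets of even cardinality under symmetric difference.

Write $\cA_i=\cT(\sqrt{a_i})$ and $\cB_j=\cT(\sqrt{b_j})$, and let $R_i$ and $S_j$ be the classes of $a_i$ and $b_j$.
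As $\cA_i$ and $\cB_j$ have genus zero, each of these sets is empty or has two elements.
By Kummer theory, a function $c$ has a square root in $\cK$ if and only if its class lies in the group $H$ generated by all $R_i$ and $S_j$.

Take a row with $R_i=\{\rho,\rho'\}\ne\emptyset$ and any column $j$.
Let $e$ and $e'$ be the two edges of the row at a vertex where it crosses the column.
The field
\[
\cA_i(\sin\alpha_e)=\CC(\exp(\ii\alpha_e))
\]
has genus zero, has degree four over $\cT$, and lies in $\cK$.
Thus it is a Galois extension of $\cT$ with the group $(\ZZ/2)^2$.
If it has $k$ branch points, then the Riemann--Hurwitz formula reads $-2=-8+2k$.
So there are exactly three branch points $\rho,\rho',\omega$, and the three quadratic subextensions correspond to the three pairs of these points.
In particular,
\begin{equation}
\label{eqn:InH}
\{\rho,\omega\}\in H,
\end{equation}
and $\cA_i(\sin\alpha_e)=\cA_i(\sqrt c)$ for a function $c$ of class $\{\rho,\omega\}$.
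It follows that $\sin\alpha_e/\sqrt c\in\cA_i$.
In the same way $\sin\alpha_{e'}/\sqrt{c'}\in\cA_i$ for a function $c'$ of class $\{\rho,\omega'\}$, where $\omega'\notin R_i$.
By Lemma \ref{lem:Vertex},
\[
\cA_i\cB_j=\cA_i(\sqrt{cc'}).
\]
If $\omega=\omega'$, then $\cB_j\subset\cA_i$, so that $S_j=\emptyset$ or $S_j=R_i$.
If $\omega\ne\omega'$, then $S_j$ equals $\{\omega,\omega'\}$ or $\{\rho,\rho',\omega,\omega'\}$, and the second set is too large.
Thus one has
\begin{equation}
\label{eqn:Cases}
S_j=\emptyset,\quad\text{or}\quad S_j=R_i,\quad\text{or}\quad S_j=\{\omega,\omega'\}.
\end{equation}
It follows that for all $i$ and $j$ the sets $R_i$ and $S_j$ are equal or disjoint.

Let $Z$ be the union of those sets $R_i$ which differ from every $S_j$.
Each $S_j$ is disjoint from $Z$.
Each $R_i$ is contained in $Z$, or else it equals some $S_j$ and is disjoint from $Z$.
Hence every element of $H$ meets $Z$ in an even number of points.

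Now take $i=j=1$.
Since $\cA_1\not\subset\cB$, the set $R_1$ is non-empty and differs from every $S_j$, so that $\rho\in Z$.
Since $\cB_1\not\subset\cA$, the third case of \eqref{eqn:Cases} occurs, so that $\omega\in S_1$ and $\omega\notin Z$.
Thus the set $\{\rho,\omega\}$ meets $Z$ in exactly one point, which contradicts \eqref{eqn:InH}.
\end{proof}

\subsection{Odd invariants}
\begin{definition}
A polynomial $\Phi$ in the coordinates of the vertices of a polyhedral surface is an \emph{odd invariant} if it is unchanged under orientation-preserving isometries of $\R^3$ and changes its sign under reflections.
\end{definition}

\begin{theorem}
\label{thm:Odd}
If an odd invariant is constant during a non-trivial isometric deformation of a non-degenerate net, then it vanishes during this deformation.
\end{theorem}
\begin{proof}
Let $\sigma$ be the net and $c$ the constant value of $\Phi$.
One may assume that a face $F_0$ stays fixed in the $xy$-plane, with the normal pointing up.
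Consider all positions of the vertices such that $F_0$ is in this place, the distances between the vertices of each face are as in $\sigma$, and $\Phi=c$.
They form a real algebraic set, of which $\sigma$ is a non-isolated point.
By the curve selection lemma \cite[Lemma 3.1]{Mil} this set contains a non-constant real-analytic arc starting at $\sigma$.
A short initial piece of this arc consists of non-degenerate nets.
Let $\mu$ be the automorphism which Theorem \ref{thm:Mirror} provides for this piece.

For every face $F$ choose a congruent copy $\hat F$ in the $xy$-plane, with the normal pointing up, and let $\hat F_0=F_0$.
Let $g_F(t)$ be the orientation-preserving isometry which takes $\hat F$ to the position of $F$ at time $t$.
If $F$ and $F'$ share an edge $e$, then $g_F^{-1}g_{F'}$ is the product of a rotation by $\alpha_e$ about a fixed line in the $xy$-plane and of a fixed isometry which preserves the third coordinate.
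Multiplying along a chain of faces from $F_0$ to $F$, one sees that the coefficients of $g_F$ are polynomials in the cosines and the sines of the dihedral angles.

Let $S$ be the reflection in the $xy$-plane.
On each factor of this product $\mu$ acts as the conjugation by $S$.
Therefore $\mu(g_F)=Sg_FS$.
As $S$ fixes $\hat F$ pointwise, $\mu$ acts on the position of every vertex as $S$ does.
It follows that $c=\mu(\Phi)=-\Phi=-c$.
\end{proof}

\subsection{Closed nets}
Triangulate the faces of a polyhedral surface by diagonals and choose a vertex $o$.
The sum over the positively oriented triangles
\begin{equation}
\label{eqn:Vol}
\Vol(\sigma)=\frac16\sum_{pqr}\det(p-o,q-o,r-o)
\end{equation}
is an odd invariant.
For a closed surface it does not depend on the choices and is called the \emph{oriented volume}.
If the surface is also embedded, then up to sign it is the volume of the enclosed body.
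Sabitov's theorem \cite{Sab,CSW} says that the oriented volume of a closed oriented triangulated surface in $\R^3$, with or without self-intersections, is constant under every continuous deformation which preserves the edge lengths.

\begin{theorem}
\label{thm:Closed}
A flexible non-degenerate closed net has zero oriented volume.
Consequently every embedded non-degenerate closed net is rigid.
In particular, this holds for closed quad-surfaces and for globes.
\end{theorem}
\begin{proof}
By Sabitov's theorem the odd invariant $\Vol$ is constant during a deformation.
By Theorem \ref{thm:Odd} it vanishes.
The oriented volume of an embedded surface is not zero.
\end{proof}

\begin{example}
Embeddedness cannot be omitted.
Fix $0<a<1$, and for small $t$ put
\[
p_0=-p_2=\begin{pmatrix}e^ta\\0\\0\end{pmatrix},\quad
p_1=-p_3=\begin{pmatrix}0\\ \sqrt{1-e^{2t}a^2}\\0\end{pmatrix},
\]
\[
q_0=-q_2=\begin{pmatrix}e^{-t}a\\0\\0\end{pmatrix},\quad
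q_1=-q_3=\begin{pmatrix}0\\0\\ \sqrt{1-e^{-2t}a^2}\end{pmatrix}.
\]
The points $\sigma_{ij}=p_i+q_j$ with $i,j\in\ZZ/4$ are the vertices of a non-degenerate closed translational T-hedron, deformed as in \cite{IRT}.
Its faces are unit rhombi whose angles have the cosines $\pm a^2$.
The automorphism of Theorem \ref{thm:Mirror} is induced by changing the sign of the second square root.
\end{example}

\begin{remark}
The combinatorial assumption cannot be omitted either.
The embedded flexible polyhedron with eight vertices found in \cite{GGLS2} differs from a suspension only by one additional vertex of degree three.
\end{remark}

\begin{remark}
Theorem \ref{thm:Closed} also holds for closed oriented hypersurfaces in $\R^d$, $d\ge4$, glued from convex polytopes.
One reads ``edge'' as a face of dimension $d-2$, ``vertex'' as a face of dimension $d-3$, and ``collinear'' as spanning the same affine subspace.
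Along a regular face of dimension $d-3$ the hypersurface is locally the product of $\R^{d-3}$ and of a regular vertex in $\R^3$, so that Lemma \ref{lem:Vertex} remains true.
The other proofs are unchanged, and Sabitov's theorem holds in $\R^d$ by \cite{Gai}.
Examples of nets in $\R^d$ are cubical grids on the torus of dimension $d-1$ and cross-polytopes.
\end{remark}

\subsection{Nets with boundary}
\begin{theorem}
\label{thm:Boundary}
An isometric deformation of a non-degenerate net $\sigma$ is trivial in each of the following cases.
\begin{enumerate}
\item
Four non-coplanar points of $\sigma$ keep their mutual distances.
\item
The net $\sigma$ is embedded and meets a plane exactly along its non-empty boundary, and the boundary remains in this plane during the deformation.
\end{enumerate}
\end{theorem}
\begin{proof}
A point of a face is a fixed affine combination of the vertices of this face.
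Thus for any four points $p_0,\dots,p_3$ of the net the determinant $\det(p_1-p_0,p_2-p_0,p_3-p_0)$ is an odd invariant.
In the first case it is constant and non-zero, so the deformation is trivial by Theorem \ref{thm:Odd}.

In the second case choose the vertex $o$ in \eqref{eqn:Vol} on the boundary.
Glue $\sigma(t)$ along the boundary to its reflection in the given plane.
This gives an isometric deformation of a closed oriented polyhedral surface, whose oriented volume is $2\Vol(\sigma(t))$.
By Sabitov's theorem this volume is constant.
It is not zero, because for $t=0$ the doubled surface is embedded.
Again Theorem \ref{thm:Odd} applies.
\end{proof}

\begin{example}
The first statement fails for degenerate nets.
Take a folding screen of three rectangular panels and divide each panel by its horizontal midline.
This is a $3\times2$ quad-surface with collinear edges.
The third panel can turn while the first two are held at a fixed angle.
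\end{example}

\section{Smooth conjugate nets}
\subsection{Definition and basic properties}
Let $U,V\subset\R$ be compact intervals containing $0$, and let $\sigma\colon U\times V\to\R^3$ be a smooth immersion.
Denote by $\nu$ its unit normal, by $K$ its Gauss curvature, by $\Gamma_{ij}^k$ its Christoffel symbols, and by $L,M,N$ the coefficients of its second fundamental form.

\begin{definition}
The immersion $\sigma$ is a \emph{conjugate net} if $M=0$.
It is \emph{non-degenerate} if $K\ne0$ on a dense subset of $U\times V$.
An \emph{isometric deformation of the net} is a smooth family of conjugate nets $\sigma^t$, $t\in[0,1]$, with $\sigma^0=\sigma$, all of which have the same first fundamental form.
It is \emph{trivial} if every $\sigma^t$ differs from $\sigma$ by a rigid motion.
\end{definition}

A non-degenerate net may have parabolic curves and planar points.
This is essential, since the curvature of a torus in $\R^3$ changes sign.

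Let $L_t,N_t$ be the coefficients belonging to $\sigma^t$.
The equations of Gauss and Codazzi read
\[
L_tN_t=LN,\quad
\partial_vL_t=\Gamma_{12}^1L_t-\Gamma_{11}^2N_t,\quad
\partial_uN_t=\Gamma_{12}^2N_t-\Gamma_{22}^1L_t.
\]
They imply $\partial_v(L_t^2-L^2)=2\Gamma_{12}^1(L_t^2-L^2)$ and $\partial_u(N_t^2-N^2)=2\Gamma_{12}^2(N_t^2-N^2)$.
Put
\[
P=\exp\int_0^v2\Gamma_{12}^1\,dv,\quad Q=\exp\int_0^u2\Gamma_{12}^2\,du,\quad a=\frac{L^2}{P},\quad b=\frac{N^2}{Q}.
\]
Then there are smooth functions $f_t(u)$ and $g_t(v)$ such that
\begin{equation}
\label{eqn:Squares}
L_t^2=P\,(a+f_t),\quad N_t^2=Q\,(b+g_t).
\end{equation}
This is the analog of the affine relation between the cosines in Lemma \ref{lem:Vertex}.
The Gauss equation becomes
\begin{equation}
\label{eqn:Gauss}
(a+f_t)(b+g_t)=ab,\quad\text{that is}\quad ag_t+bf_t+f_tg_t=0.
\end{equation}

\begin{lemma}
\label{lem:Sign}
Let $\sigma$ be non-degenerate, and let $\phi$ and $\psi$ be continuous functions on open dense subsets of $U$ and of $V$.
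Assume that $\sign\phi(u)=\sign\psi(v)$ whenever both are defined and $K(u,v)\ne0$.
Then either both functions vanish identically, or each is non-zero on a dense set and all their non-zero values have the same sign.
\end{lemma}
\begin{proof}
Assume, for example, that $\phi>0$ on an interval $I$.
For every interval $J\subset V$ the rectangle $I\times J$ contains a point where $K\ne0$ and $\psi$ is defined.
Hence $\psi>0$ on a dense set.
The same argument then gives $\phi>0$ on a dense set.
By continuity neither function takes a negative value.
\end{proof}

\subsection{Analytic description of the deformations}
Where $K\ne0$, the next theorem amounts to the classical formula
\[
\frac{L_t^2}{L^2}=\frac{s-\eta(v)}{s-\xi(u)},
\]
which goes back to Bianchi \cite{Bia}, see also \cite{SBH}.
We need a version which is valid across the zeros of~$K$.

\begin{theorem}
\label{thm:Formula}
Consider a non-trivial isometric deformation of a non-degenerate conjugate net.
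After exchanging $u$ and $v$ if necessary, there are open dense sets $U'\subset U$ and $V'\subset V$, continuous functions $\phi>0$, $\xi$, $\epsilon=\pm1$ on $U'$, and continuous functions $\psi>0$, $\eta$, $\delta=\pm1$ on $V'$ with the following properties.
\begin{enumerate}
\item
On $U'\times V'$ one has
\begin{equation}
\label{eqn:ab}
\eta<\xi<0,\quad a=\frac1{\phi\,(\xi-\eta)},\quad b=\frac1{\psi\,(\xi-\eta)}.
\end{equation}
\item
For every $s>0$ there is a $t$ such that $L_t=L^{(s)}$ and $N_t=N^{(s)}$, where
\begin{equation}
\label{eqn:LN}
\begin{aligned}
L^{(s)}&=\epsilon\sqrt{P\Bigl(a+\frac1{\phi\,(s-\xi)}\Bigr)}\ \text{ for }u\in U',&\quad L^{(s)}&=0\ \text{ for }u\notin U',\\
N^{(s)}&=\delta\sqrt{Q\Bigl(b-\frac1{\psi\,(s-\eta)}\Bigr)}\ \text{ for }v\in V',&\quad N^{(s)}&=0\ \text{ for }v\notin V'.
\end{aligned}
\end{equation}
For $s>0$ both radicands are positive.
\end{enumerate}
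\end{theorem}
\begin{proof}
By \eqref{eqn:Gauss}, Lemma \ref{lem:Sign} applies to the pair $f_t,-g_t$ for every $t$.
If these functions vanished for all $t$, then $L_t$ and $N_t$ would be constant in $t$ by continuity, and the deformation would be trivial.
So there are $t_0<t_1$ such that they vanish identically for $t=t_0$ but for no $t\in(t_0,t_1]$.
The sign provided by Lemma \ref{lem:Sign} is locally constant on $(t_0,t_1]$.
After exchanging $u$ and $v$ we may assume that for each such $t$ one has $f_t>0$ and $g_t<0$ on open dense sets.
On the product of these sets \eqref{eqn:Gauss} takes the form
\begin{equation}
\label{eqn:Linear}
\frac a{f_t}+\frac b{g_t}=-1.
\end{equation}

Choose $t_2\in(t_0,t_1)$ so close to $t_0$ that $f_{t_2}<f_{t_1}$ on some interval, and put
\[
\phi=\frac1{f_{t_2}}-\frac1{f_{t_1}},\quad \psi=\frac1{g_{t_1}}-\frac1{g_{t_2}}.
\]
By \eqref{eqn:Linear} one has $a\phi=b\psi$.
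Let $U'$ and $V'$ be the sets where $\phi$ and $\psi$ are defined and non-zero.
Since $\phi$ is positive somewhere, Lemma \ref{lem:Sign} shows that these sets are dense and that $\phi,\psi>0$ on them.
Put
\[
\xi=-\frac1{\phi f_{t_1}}<0,\quad \eta=\frac1{\psi g_{t_1}}.
\]
Equation \eqref{eqn:Linear} for $t=t_1$ becomes $a\phi\,(\xi-\eta)=1$.
Since $a\ge0$, this proves \eqref{eqn:ab}.

In particular, $K\ne0$ on $U'\times V'$.
Outside of this set $K$ vanishes.
Indeed, let $u\notin U'$.
If $f_{t_1}(u)=0$ or $f_{t_2}(u)=0$, then \eqref{eqn:Gauss} gives $a(u,v)=0$ for all $v\in V'$.
Otherwise $\phi(u)=0$, and $b(u,v)=0$ for all $v\in V'$.
In both cases $K(u,v)=0$ for all $v$.
The case $v\notin V'$ is similar.

Now take any $t\in(t_0,t_1]$.
Subtract the equations \eqref{eqn:Linear} for $t$ and for $t_1$, and divide by $a\phi=b\psi$.
This gives
\[
\frac1\phi\Bigl(\frac1{f_t}-\frac1{f_{t_1}}\Bigr)=\frac1\psi\Bigl(\frac1{g_{t_1}}-\frac1{g_t}\Bigr)
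\]
on a product of open dense sets.
A function of $u$ which equals a function of $v$ is a constant, which we denote by $s(t)$.
Therefore
\[
f_t\,\phi\,(s(t)-\xi)=1,\quad g_t\,\psi\,(s(t)-\eta)=-1,
\]
and by continuity these equations hold on all of $U'$ and $V'$.
They show that $s(t)$ is continuous, that $s(t_1)=0$, and that $s(t)\to+\infty$ as $t\to t_0$.
Thus $s(t)$ takes every positive value, and \eqref{eqn:Squares} yields the radicands in \eqref{eqn:LN}.

It remains to determine the signs and the zeros.
Let $s(t)>0$.
For $u\in U'$ and all $v$ one has $a+f_t\ge f_t>0$.
For $v\in V'$ and all $u$ one has $b+g_t>b+g_{t_1}\ge0$.
Hence for $u\in U'$ the sign of $L_t$ is independent of $v$, and for $v\in V'$ the sign of $N_t$ is independent of $u$.
These signs do not depend on $t$, because $K\ne0$ on $U'\times V'$.
They define $\epsilon$ and $\delta$.
If $u\notin U'$ and $v\in V'$, then $K=0$ and $N_t\ne0$, so that $L_t=0$.
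By continuity $L_t(u,v)=0$ for all $v$.
In the same way $N_t=0$ for $v\notin V'$.
\end{proof}

\section{Isometric deformations of smooth conjugate nets}
\subsection{Continuation to Minkowski space}
Extend the scalar product bilinearly to $\CC^3$.
Its restriction to $\R^2\times\ii\R$ has signature $(2,1)$, so that this real subspace is a Minkowski space.
Put $\Omega=\CC\setminus(-\infty,0]$.

\begin{theorem}
\label{thm:Minkowski}
Consider a non-trivial isometric deformation of a non-degenerate conjugate net.
There are measurable maps $\sigma^{(s)},\nu^{(s)}\colon U\times V\to\CC^3$ for $s\in\Omega$, and a real number $s_0$, with the following properties.
\begin{enumerate}
\item
At every point of $U\times V$ these maps are holomorphic in $s$.
They are uniformly bounded when $s$ ranges over a compact subset of $\Omega$ or over the ray $\{s_0+\ii y\mid y>0\}$.
\item
For $s>0$ the map $\sigma^{(s)}$ is one of the surfaces $\sigma^t$, moved by an orientation-preserving isometry, and $\nu^{(s)}$ is its unit normal.
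\item
As $s$ tends to $s_0$ along the ray, the maps converge pointwise.
The limit $\sigma^*$ takes its values in $\R^2\times\ii\R$.
For the limit $\nu^*$ and any two points $p,q\in U\times V$ the product $\langle\nu^*(p),\nu^*(q)\rangle$ is real and at least $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The radicands in \eqref{eqn:LN} are positive for $s>0$ and non-real for non-real $s$.
Thus with the principal branch of the square root these formulas define $L^{(s)}$ and $N^{(s)}$ as holomorphic functions of $s\in\Omega$.
Put
\[
\xi_0=\inf_{U'}\xi,\quad \eta_0=\sup_{V'}\eta,\quad s_0=\frac{\xi_0+\eta_0}2.
\]
By \eqref{eqn:ab} one has $\eta_0\le s_0\le\xi_0<0$.
Equality of $\eta_0$ and $\xi_0$ is not excluded, so we need an estimate.

Let $C$ be an upper bound for $a$ and $b$.
By \eqref{eqn:ab} one has $\phi\,(\xi-\eta)\ge1/C$ for all $v\in V'$, hence $\phi\,(\xi-\eta_0)\ge1/C$.
Since $\xi-s_0\ge(\xi-\eta_0)/2$, this and the symmetric argument give
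\begin{equation}
\label{eqn:Bound}
\phi\,(\xi-s_0)\ge\frac1{2C},\quad \psi\,(s_0-\eta)\ge\frac1{2C}.
\end{equation}
It follows that
\[
\Bigl|\frac1{\phi\,(s-\xi)}\Bigr|\le2C\,\frac{|\xi-s_0|}{|s-\xi|}\le2C\Bigl(1+\frac{|s-s_0|}{\operatorname{dist}(s,(-\infty,0])}\Bigr),
\]
and the same bound holds with $\psi,\eta$ in place of $\phi,\xi$.
Thus $L^{(s)}$ and $N^{(s)}$ are uniformly bounded on the compact subsets of $\Omega$ and on the ray.

By \eqref{eqn:Bound} the radicands have finite limits at $s_0$.
On $U'\times V'$ these limits are
\[
\frac P\phi\Bigl(\frac1{\xi-\eta}-\frac1{\xi-s_0}\Bigr)\le0,\quad
\frac Q\psi\Bigl(\frac1{\xi-\eta}-\frac1{s_0-\eta}\Bigr)\le0.
\]
By continuity the first limit is non-positive on $U'\times V$ and the second on $U\times V'$.
Along the ray each radicand stays on one side of the real axis.
Therefore $L^{(s)}$ and $N^{(s)}$ converge pointwise to functions with values in $\ii\R$.

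Let $e_1,e_2$ be the Gram--Schmidt orthonormalization of the two partial derivatives of $\sigma^t$, and let $R$ be the matrix whose columns are $e_1$, $e_2$ and the unit normal.
The Gauss--Weingarten equations have the form
\begin{equation}
\label{eqn:Frame}
\partial_uR=R\,(X+L_tX'),\quad \partial_vR=R\,(Y+N_tY').
\end{equation}
Here $X,Y,X',Y'$ are real skew-symmetric matrices determined by the first fundamental form.
The matrices $X$ and $Y$ vanish in the third row and column, while $X'$ and $Y'$ vanish outside of the third row and column.
The partial derivatives of $\sigma^t$ are linear combinations of $e_1$ and $e_2$ with real coefficients, also determined by the first fundamental form.

Replace $L_t,N_t$ in \eqref{eqn:Frame} by $L^{(s)},N^{(s)}$.
Integrate these equations along the path which goes from $(0,0)$ to $(u,0)$ and then to $(u,v)$, starting with the identity matrix.
Let $\nu^{(s)}(u,v)$ be the third column of the result.
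Define $\sigma^{(s)}(u,v)$ by integrating, along the same path, the above combinations of the first two columns, starting at the origin.
Then the second property holds by Theorem \ref{thm:Formula}.
The solution of a linear differential equation with bounded measurable coefficients is given by its Picard series.
Applying dominated convergence to this series, one obtains the first property.
One also obtains that the solutions converge along the ray to the solution $R^*$ of the limit equation.

Put $J=\operatorname{diag}(1,1,\ii)$.
A coefficient matrix $W$ of the limit equation is skew-symmetric, with $W_{12}\in\R$ and $W_{13},W_{23}\in\ii\R$.
Thus $J^{-1}WJ$ is real and belongs to $\mathfrak{so}(2,1)$.
It follows that $R^*=J\Lambda J^{-1}$, where $\Lambda$ lies in the identity component of $SO(2,1)$.
The first two columns of $R^*$ lie in $\R^2\times\ii\R$, and hence so does $\sigma^*$.
The third column is
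\[
\nu^*=(-\ii\Lambda_{13},\,-\ii\Lambda_{23},\,\Lambda_{33}),
\]
where $(\Lambda_{13},\Lambda_{23},\Lambda_{33})$ is a point of the upper sheet of the unit hyperboloid.
So $\langle\nu^*(p),\nu^*(q)\rangle$ is the hyperbolic cosine of the distance between two points of the hyperbolic plane, and the theorem is proved.
\end{proof}

\begin{example}
By \cite{IRT}, a translational T-surface $(x(u)+f(v),y(u),z(v))$ with $\dot y,\dot z>0$ has the deformation
\[
\Bigl(kx+\frac fk,\ \int\sqrt{\dot y^2+(1-k^2)\dot x^2}\,du,\ \int\sqrt{\dot z^2+(1-k^{-2})\dot f^2}\,dv\Bigr)
\]
for $k$ close to $1$.
For imaginary $k$ the first coordinate is imaginary and the other two are real.
This is the position in Minkowski space, up to a permutation of the axes.
\end{example}

\subsection{Closed nets and nets with boundary}
The \emph{vector area} of a measurable set $\Pi\subset U\times V$ is the integral $\int_\Pi\nu\,dA$.

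\begin{theorem}
\label{thm:SmoothRigid}
An isometric deformation of a non-degenerate conjugate net is trivial in each of the following cases.
\begin{enumerate}
\item
Four non-coplanar points of the surface keep their mutual distances.
\item
The vector area of some measurable set $\Pi$ with non-empty interior keeps its length.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that the deformation is non-trivial, and apply Theorem \ref{thm:Minkowski}.

In the first case consider the determinant of the three vectors which lead from one of the four points of $\sigma^{(s)}$ to the others.
It is holomorphic on $\Omega$ and equals a non-zero real constant for $s>0$.
Hence it equals this constant on all of $\Omega$.
But its limit at $s_0$ is a determinant of three vectors from $\R^2\times\ii\R$ and therefore lies in $\ii\R$, a contradiction.

In the second case consider the holomorphic function
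\[
h(s)=\int_\Pi\int_\Pi\langle\nu^{(s)}(p),\nu^{(s)}(q)\rangle\,dA(p)\,dA(q).
\]
For $s>0$ this is the squared length of the vector area, so that $h$ is constant on $\Omega$.
Since $K\ne0$ at some interior point of $\Pi$, the normal is not constant in the interior of $\Pi$.
Thus the constant is less than $\area(\Pi)^2$.
On the other hand, by dominated convergence the limit of $h$ at $s_0$ is at least $\area(\Pi)^2$.
This is again a contradiction.
\end{proof}

\begin{corollary}
\label{cor:Torus}
Let $G\subset\R^2$ be a lattice, and let $\sigma\colon\R^2/G\to\R^3$ be an immersed torus with $K\ne0$ on a dense set.
Then every smooth isometric deformation of this torus during which the coordinate curves are conjugate is trivial.
\end{corollary}
\begin{proof}
Lift the deformation to $\R^2$ and restrict it to a rectangle $U\times V$ which contains a fundamental parallelogram $\Pi$.
By Stokes' theorem the vector area of a closed oriented surface is zero.
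Thus the second case of Theorem \ref{thm:SmoothRigid} applies.
\end{proof}

The assumption on $K$ holds for every real-analytic torus.
In contrast to the polyhedral case, self-intersections are allowed here.

\begin{corollary}
An isometric deformation of a non-degenerate conjugate net is trivial if it moves the boundary curve of some piecewise smooth disk in $U\times V$ as a rigid body.
\end{corollary}
\begin{proof}
The vector area of the disk equals $\frac12\oint\sigma\times d\sigma$ and hence keeps its length.
\end{proof}

\end{document}
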